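\documentclass[final]{siamltex}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}

\title{The backward error of the computed spectrum of a matrix polynomial is NP-hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The backward error of one approximate eigenpair of a matrix polynomial $P(\lambda)$ is given by an explicit formula, on which the numerical comparison of linearizations rests. The backward error $\eta$ of a complete computed spectrum is the size of the smallest single perturbation of $P(\lambda)$ that has all the computed eigenvalues. We prove that it is NP-hard to distinguish $\eta\le\epsilon$ from $\eta\ge\epsilon^{9/10}$. Hence, unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable formula gives $\eta$, or even its logarithm to within five percent. This holds for $2\times2$ matrix polynomials, for well-scaled matrix polynomials of every fixed degree, and for real matrices with simple eigenvalues. For Hermitian matrix polynomials, the structured backward error is equally hard to approximate, even when the unstructured one is known to be at most $\epsilon$. The same construction shows that it is NP-hard to approximate the distance from a matrix to the nearest Hurwitz stable matrix, Schur stable matrix, nilpotent matrix, or matrix with real spectrum. All perturbations are dense and are measured normwise.
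\end{abstract}

\section{Introduction}
Consider an $n\times n$ matrix polynomial of degree $k$,
\begin{equation}\label{pol}
P(\lambda)=\sum_{i=0}^kA_i\lambda^i,\qquad A_i\in\mathbb C^{n\times n}.
\end{equation}
We always take $A_k$ nonsingular, so that $P(\lambda)$ has $kn$ finite \emph{eigenvalues}, the roots of $\det P(\lambda)$. We call $P(\lambda)$ \emph{real} or \emph{Hermitian} when all its coefficients are. The eigenvalues are normally computed from a \emph{linearization}, a $kn\times kn$ pencil with the same Jordan structure. One then wants to know how much $P(\lambda)$ must be changed to make the output exact.

This question has a local and a global form. In the \emph{local} form, each computed eigenvalue is allowed its own perturbation. Tisseur \cite{Tis} gave a formula for the smallest one, and Higham, Li and Tisseur \cite{HLT} used it to compare linearizations. Bueno, Dopico, Furtado and Medina \cite{BDFM} carried out this comparison for a block-symmetric block-tridiagonal pencil $\T_P(\lambda)$, due to Antoniou and Vologiannidis \cite{AV}, which is Hermitian when $P(\lambda)$ is. They showed that it has good local backward errors when the degree is odd and the coefficient norms are close to one. P\'erez \cite{Per} has recently obtained local bounds for arbitrary coefficient norms by using several scaled companion pencils. He points out the difficulty of assembling their outputs into one complete spectrum.

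In the \emph{global} form, one perturbation must account for all the computed eigenvalues with their multiplicities. This is the sense in which the QR and QZ algorithms are backward stable. Global a priori bounds for linearizations go back to Van Dooren and Dewilde \cite{VD}. They were extended to block Kronecker pencils in \cite{DLPV} and to structured perturbations in \cite{DPV}. What is missing is a global counterpart of Tisseur's formula, which would tell, from $P(\lambda)$ and the output of any solver, how stable the computation has been. For scalar polynomials the answer is elementary \cite{TVB}. For matrices, Malyshev \cite{Mal} characterized the distance to having a double eigenvalue by a singular value optimization. Extensions to several prescribed eigenvalues were developed for matrices \cite{Lip}, pencils \cite{KMNT} and matrix polynomials \cite{KM}. The general characterizations involve nonconvex optimization problems and are proved under qualification conditions at the optimizer.

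We show that no efficient counterpart of Tisseur's formula exists unless $\mathrm{P}=\mathrm{NP}$, even if it may lose a fixed power. More precisely, it is NP-hard to decide whether the global backward error is at most $\epsilon$ or at least $\epsilon^{9/10}$ (Theorem \ref{main1}). This is so for size $n=2$, the smallest size for which it can be so, and for each fixed degree under the scaling assumptions of \cite{BDFM}. For Hermitian problems, it is NP-hard to decide whether a spectrum that is exact for a nearby polynomial is also exact for a nearby \emph{Hermitian} polynomial.

The degree one case settles the complexity of several matrix nearness problems (Theorem \ref{main2}). Among them is the nearest stable matrix problem, for which local optimization methods have been developed in \cite{GS,NP,ONV}. NP-hardness was known for related problems in which the perturbation is restricted, namely for interval perturbations \cite{Nem,PR} and for static output feedback \cite{BT,Fu}. To our knowledge, it was not known for dense normwise perturbations, which have no pattern in which to encode a combinatorial problem.

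The proof creates such a pattern out of the eigenvalues. Near a tight cluster, only a small part of a dense perturbation has a visible effect, as in the classical perturbation theory of Jordan blocks \cite{MBO}. We design a cluster for which the visible part must factor a given scalar polynomial, with a prescribed sum of reciprocal roots in one factor. The link between such sums and knapsack problems is familiar from polynomial factorization \cite{vH}. The pencil $\T_P(\lambda)$ then carries the construction to fixed degree without destroying the Hermitian structure.

Section \ref{sec-be} defines the backward errors, and Section \ref{sec-aux} contains two auxiliary results. In Section \ref{sec-fam} we construct a family of $2\times2$ matrix polynomials and analyze its perturbations. The main theorems are stated and proved in Section \ref{sec-main}. Section \ref{sec-con} lists some questions that remain open.

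\section{Local and global backward errors of matrix polynomials}\label{sec-be}
We write $\|\cdot\|$ for the spectral norm and $\Delta P(\lambda)=\sum_{i=0}^k\lambda^i\Delta A_i$ for a perturbation of (\ref{pol}). As in \cite{BDFM}, its \emph{relative size} is the least $\epsilon$ such that $\|\Delta A_i\|\le\epsilon\|A_i\|$ for all $i$. By \cite{Tis}, the least relative size of a perturbation that makes one number $\mu$ an eigenvalue is
\begin{equation}\label{local}
\eta_P(\mu)=\frac{\sigma_{\min}(P(\mu))}{\sum_{i=0}^k|\mu|^i\|A_i\|}.
\end{equation}

\begin{definition}
Let $\Lambda=(\mu_1,\ldots,\mu_{kn})$ be a list of complex numbers. The \emph{global backward error} $\eta_P(\Lambda)$ is the infimum of the relative sizes of the perturbations such that
\[
\det\big(P(\lambda)+\Delta P(\lambda)\big)=\gamma\prod_{j=1}^{kn}(\lambda-\mu_j)\quad\text{for some }\gamma\ne0 .
\]
Restricting $\Delta P(\lambda)$ to be real or Hermitian gives $\eta^{\mathbb R}_P(\Lambda)$ or $\eta^{H}_P(\Lambda)$, respectively.
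\end{definition}

Clearly $\max_j\eta_P(\mu_j)\le\eta_P(\Lambda)\le\min\{\eta_P^{\mathbb R}(\Lambda),\eta_P^H(\Lambda)\}$. If $n=1$, computing $\eta_P(\Lambda)$ is a convex problem in the single unknown $\gamma$. For an $n\times n$ matrix $M$, we let $\eta_M(\Lambda)$ be the minimum of $\|\Delta\|/\|M\|$ over all complex $\Delta$ such that $M+\Delta$ has spectrum $\Lambda$. We define $\eta_M^{\mathbb R}(\Lambda)$ in the same way with $\Delta$ real.

All input data have rational real and imaginary parts, written in binary. We use the NP-complete problem \textsc{Partition} \cite{Kar}: given positive integers $w_1,\ldots,w_s$, decide whether $\sum_i\pm w_i=0$ for some choice of signs. We say that it is \emph{NP-hard to distinguish} one property from another if some polynomial-time map sends the positive instances of \textsc{Partition} to inputs with the first property, and the negative instances to inputs with the second.

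\section{Some auxiliary results}\label{sec-aux}
We first rewrite \textsc{Partition}. Given $w_1,\ldots,w_s$ and $\tau\in\{6,12\}$, put $m=2s$, $\beta=100+6\sum_iw_i$, and
\begin{equation}\label{bj}
b_0=3\sum_{i=1}^s\beta^i,\qquad b_i=\beta^i+w_i,\qquad b_{s+i}=\tau\beta^i\quad(i=1,\ldots,s).
\end{equation}
The numbers $a_j=b_j/b_0$, $j=1,\ldots,m$, are distinct and lie in $[1/b_0,4]$. We call $t\in\mathbb Z^m$ \emph{admissible} if
\[
|t_j|\le6\ \text{ for all }j,\qquad\text{and}\qquad\sum_{j=1}^mt_ja_j=2 .
\]
We call $t$ \emph{even} if all its entries are even.

\begin{lemma}\label{arith}
If $\tau=12$, an admissible vector exists if and only if the instance of \textsc{Partition} is positive. If $\tau=6$, an admissible vector always exists, and an even one exists if and only if the instance is positive.
\end{lemma}

\begin{proof}
We have
\[
\sum_{j=1}^mt_jb_j-2b_0=\sum_{i=1}^st_iw_i+\sum_{i=1}^s\beta^i(t_i+\tau t_{s+i}-6).
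\]
If all $|t_j|\le6$, the first sum on the right and each parenthesis have modulus less than $\beta$. So the total vanishes exactly when all of them do. For $\tau=12$, the $i$th parenthesis vanishes for $(t_i,t_{s+i})=(6,0)$ and $(-6,1)$ only. For $\tau=6$, it vanishes for $(6,0)$, $(0,1)$ and $(-6,2)$ only. Both claims follow.
\end{proof}

For $P(\lambda)$ as in (\ref{pol}) with $k\ge3$ odd, the pencil of \cite{AV} is
\[
\T_P(\lambda)=\begin{bmatrix}
\lambda A_k+A_{k-1}&-I&&&&\\
-I&0&\lambda I&&&\\
&\lambda I&\lambda A_{k-2}+A_{k-3}&\ddots&&\\
&&\ddots&\ddots&-I&\\
&&&-I&0&\lambda I\\
&&&&\lambda I&\lambda A_1+A_0
\end{bmatrix}.
\]
Let $P_i(\lambda)=\sum_{j=0}^i\lambda^jA_{k-i+j}$, and let $W(\lambda)$ be the block column with blocks
\[
\lambda^{\frac{k-1}2}I,\ \ \lambda^{\frac{k-1}2}P_1,\ \ \lambda^{\frac{k-3}2}I,\ \ \lambda^{\frac{k-3}2}P_3,\ \ldots,\ \lambda I,\ \ \lambda P_{k-2},\ \ I .
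\]
Denote block transposition by $\mathcal B$. It is shown in \cite[Lemma 4.1]{BDFM} that
\begin{equation}\label{ansatz}
\T_PW=e_k\otimes P,\qquad W^{\mathcal B}\T_P=e_k^T\otimes P .
\end{equation}

\begin{lemma}\label{blockdiag}
Let $V(\lambda)$ be obtained from $I_{kn}$ by replacing its last block column with $W(\lambda)$. Let $K(\lambda)$ consist of the first $k-1$ block rows and columns of $\T_P(\lambda)$. Then
\[
V^{\mathcal B}\,\T_P\,V=\diag(K,P),\qquad\det V=\det V^{\mathcal B}=1,\qquad\det K=\pm1 .
\]
If $P(\lambda)$ is Hermitian, then $V^{\mathcal B}(\lambda)=V(\lambda)^*$ for real $\lambda$.
\end{lemma}

\begin{proof}
The factorization follows from (\ref{ansatz}), since the last block of $W$ is $I$. The matrices $V$ and $V^{\mathcal B}$ are block triangular with identity diagonal blocks. Listing the odd block indices of $K$ before the even ones gives the form $\left[\begin{smallmatrix}*&B^T\\B&0\end{smallmatrix}\right]$, where $B$ is block bidiagonal with diagonal blocks $-I$. Hence $\det K=\pm1$. The last claim holds because the blocks of $W(\lambda)$ are then Hermitian.
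\end{proof}

\section{A family of $2\times2$ matrix polynomials}\label{sec-fam}
Fix an instance of \textsc{Partition} of bit length $\ell$, a value $\tau\in\{6,12\}$, and a value $c\in\{1,\ii\}$. Define the odd integers
\[
\omega=12m+1\ge25,\qquad E=101\,\omega,\qquad d=3E=303\,\omega .
\]
Let $\zeta$ be a complex variable and write $x=\zeta^E$. Put $\Xi=\{\pm ca_1,\ldots,\pm ca_m\}$ and
\[
H(\zeta)=\prod_{\xi\in\Xi}(1+\xi\zeta)=\prod_{j=1}^m(1-c^2a_j^2\zeta^2).
\]
This polynomial is real and even, and has degree $2m$. With $\nu_\pm=1\pm c\zeta+\zeta^2$, let
\[
N=\begin{bmatrix}x^3+2x^2H+2xH^2&0\\0&-x^3+2x^2H-2xH^2\end{bmatrix},\qquad
Z_\pm=\begin{bmatrix}\nu_\pm&\zeta\pm c\zeta^2\\-\nu_\mp&-\zeta\pm c\zeta^2\end{bmatrix}.
\]
Direct calculation gives $\det Z_\pm=\pm2c\zeta^4$ and $\det N=-x^6-4x^2H^4$. Since $x$ divides $N$,
\[
F(\zeta)=\zeta^{-4}Z_-^TNZ_+
\]
is a matrix polynomial with $F(0)=0$. It has degree $d$ and leading coefficient $\left[\begin{smallmatrix}0&2c\\-2c&0\end{smallmatrix}\right]$. It is real if $c=1$. It is Hermitian if $c=\ii$, because then $Z_-^T=Z_+^*$ for real $\zeta$.

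For any $2\times2$ matrix function $Y(\zeta)$ we have
\begin{equation}\label{detF}
\det\big(F+\zeta^{-4}Z_-^TYZ_+\big)=-4c^2\det(N+Y),
\end{equation}
and expanding the last determinant gives
\begin{equation}\label{key}
\det(N+Y)=-x^6+x^3q+x^2p+2xH^2q+r,
\end{equation}
where
\[
q=Y_{22}-Y_{11},\qquad p=2H\,(Y_{11}+Y_{22}-2H^3),\qquad r=\det Y .
\]
Suppose for a moment that $Y$ has low degree. Then the different powers of $x$ in (\ref{key}) cannot interact, and the determinant equals $-x^6$ only if $Y_{11}=Y_{22}=H^3$ and $Y_{12}Y_{21}=H^6$. The matrices $Z_\pm$ will impose a condition on the roots of the factor $Y_{12}$.

To make small dense perturbations behave like perturbations of low degree, we rescale. For $S$ a power of two, put
\begin{equation}\label{Q}
R=S^{101},\qquad Q(z)=R^{-d}F(Rz).
\end{equation}
Note that $S^E=R^\omega$.

From now on, $C$ denotes a positive quantity that is independent of $S$ and is at most $2^{\pi(\ell)}$ for a fixed polynomial $\pi$. It may change from one occurrence to the next, and $\pi$ may depend on the fixed degree $k$ in Theorem \ref{main1}. For example, $b_0$, $2^d$ and the norms of the coefficients of $F$ are at most $C$. We choose $S$ so that $C^{10}\le S$ for each of the finitely many occurrences of $C$ below. This is possible with $\log S$ polynomial in $\ell$, so $Q$ can be constructed in polynomial time. The leading coefficient of $Q$ has norm $2$, and the others have norm at most $C/R$.

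\begin{lemma}\label{yes}
If an admissible vector $t$ exists, then there is a matrix polynomial $\Delta Q$ of degree less than $d$, with coefficients of norm at most $R^{-302\omega}$, such that
\[
\det\big(Q(z)+\Delta Q(z)\big)=4c^2z^{2d}.
\]
It is real if $c=1$, and it is Hermitian if $c=\ii$ and $t$ is even.
\end{lemma}

\begin{proof}
Define the polynomials
\[
f=\prod_{j=1}^m(1+ca_j\zeta)^{3+\lceil t_j/2\rceil}(1-ca_j\zeta)^{3-\lfloor t_j/2\rfloor},\qquad g=H^6/f .
\]
Since $t$ is admissible, $f=1+2c\zeta+O(\zeta^2)$ and $g=1-2c\zeta+O(\zeta^2)$, while $H^3=1+O(\zeta^2)$. It follows that both entries of $[H^3,\ f]\,Z_+$ and both entries of $[H^3,\ g]\,Z_-$ are divisible by $\zeta^2$. Let
\[
Y=\begin{bmatrix}H^3&f\\g&H^3\end{bmatrix}=\frac1{H^3}\begin{bmatrix}H^3\\g\end{bmatrix}\begin{bmatrix}H^3&f\end{bmatrix}.
\]
As $H(0)=1$, the matrix $G=\zeta^{-4}Z_-^TYZ_+$ is a polynomial. Its degree is at most $12m=\omega-1$ and its coefficients have norm at most $C$. Here $p=q=r=0$, so $\det(F+G)=4c^2\zeta^{2d}$ by (\ref{detF}) and (\ref{key}).

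Take $\Delta Q(z)=R^{-d}G(Rz)$. Its coefficients have norm at most $CR^{\omega-1-d}\le R^{-302\omega}$. If $c=1$, everything is real. If $c=\ii$ and $t$ is even, the coefficients of $g$ are the conjugates of those of $f$, so $Y$ and $G$ are Hermitian.
\end{proof}

The next lemma is a converse that allows much larger perturbations. They need not be polynomials, which is what will let us pass to linearizations. By \emph{analytic} on a closed disc we mean analytic in a neighborhood of it. An analytic matrix function is called \emph{Hermitian} if its values at real points are Hermitian.

\begin{lemma}\label{no}
Let $G(z)$ be a $2\times2$ matrix function, analytic on $|z|\le1$, with $\|G(z)\|\le R^{-268\omega}$ there. Assume that $\det(Q+G)$ has at least $2d$ zeros in $|z|\le R^{-E}$, counting multiplicities. Then an admissible vector exists. If $c=\ii$ and $G$ is Hermitian, then an even admissible vector exists.
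\end{lemma}

\begin{proof}
A subscript $j$ on one of the scalar functions $p,q,H^2q,r,\Phi,\sigma$ denotes the coefficient of $\zeta^j$ in its Laurent expansion at $0$. Define
\[
\widetilde G(\zeta)=R^dG(\zeta/R),\qquad Y=\zeta^4Z_-^{-T}\widetilde GZ_+^{-1}.
\]
Then $\|\widetilde G\|\le R^{35\omega}$ on $|\zeta|\le R$. The function $\zeta^4Y=-\mathrm{adj}(Z_-)^T\,\widetilde G\,\mathrm{adj}(Z_+)/(4c^2)$ is analytic there, with norm at most $CR^{35\omega+4}$. Thus $Y$ has at most a pole of order four at $0$, and
\begin{equation}\label{Ybound}
\|Y(\zeta)\|\le R^{36\omega}\qquad(1\le|\zeta|\le R).
\end{equation}
On $|\zeta|=R$ we have $\|Y\|\le CR^{35\omega}$ and $|H|\le CR^{2m}$. For the functions in (\ref{key}), Cauchy's estimates therefore give
\begin{equation}\label{cauchy}
|p_j|,\ |q_j|,\ |(H^2q)_j|\le R^{36\omega-j},\qquad|r_j|\le R^{71\omega-j}.
\end{equation}
The first three functions have poles of order at most four, and $r$ has a pole of order at most eight.

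\smallskip
\emph{Step 1: the equations $p=q=r=0$ hold approximately.}
Write $\det(Q+G)(z)=u(z)\prod_{j=1}^{2d}(z-z_j)$, with $|z_j|\le R^{-E}$ and $u$ analytic on $|z|\le1$. The maximum principle gives $|u|\le C$. By (\ref{detF}),
\[
\Phi:=\det(N+Y)=-\frac{1}{4c^2}\,u(\zeta/R)\prod_{j=1}^{2d}(\zeta-Rz_j).
\]
Every contribution to a coefficient of index less than $2d=6E$ contains a factor $Rz_j$. Hence
\begin{equation}\label{Phi}
|\Phi_j|\le CR^{1-E}\qquad(j<6E).
\end{equation}
We now compare coefficients in (\ref{key}). For $-4\le j<E$, the coefficient of $\zeta^{3E+j}$ gives
\[
q_j=\Phi_{3E+j}-p_{E+j}-2(H^2q)_{2E+j}-r_{3E+j}.
\]
By (\ref{cauchy}) and (\ref{Phi}), $|q_j|\le CR^{4-65\omega}$. For $j\ge E$ this bound is already contained in (\ref{cauchy}). So it holds for all coefficients of $q$, and hence for all coefficients of $H^2q$. Next, for $-4\le j<E$,
\[
p_j=\Phi_{2E+j}-q_{j-E}-2(H^2q)_{E+j}-r_{2E+j},
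\]
so the same bound holds for all coefficients of $p$. Finally, for $j<2E$,
\[
r_j=\Phi_j-q_{j-3E}-p_{j-2E}-2(H^2q)_{j-E},
\]
so it holds for these $r_j$ as well.

Now evaluate $p,q,r$ on the smaller circle $|\zeta|=S$. The terms with $j<2E$ contribute at most $CR^{4-65\omega}S^{2E}=CR^{4-63\omega}$. By (\ref{cauchy}), the others contribute at most $2R^{71\omega}(S/R)^{2E}=2R^{-129\omega}$. Since $|H|\ge1$ on this circle, we obtain
\begin{equation}\label{approx}
|Y_{11}-H^3|,\ \ |Y_{22}-H^3|,\ \ |\det Y|\ \le\ R^{-62\omega}\qquad(|\zeta|=S).
\end{equation}

\smallskip
\emph{Step 2: an approximate factorization of $H^6$.}
The matrices $YZ_+=\zeta^4Z_-^{-T}\widetilde G$ and $Z_-^TY=\zeta^4\widetilde GZ_+^{-1}$ are analytic. Their $(1,1)$ entries are $\nu_+Y_{11}-\nu_-Y_{12}$ and $\nu_-Y_{11}-\nu_+Y_{21}$. Consequently, the principal parts of $Y_{12}$ and $Y_{21}$ at $0$ are those of
\[
\frac{\nu_+}{\nu_-}\,(Y_{11}-H^3)\qquad\text{and}\qquad\frac{\nu_-}{\nu_+}\,(Y_{11}-H^3).
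\]
On $|\zeta|\le1/4$ we have $|\nu_\pm-1|\le5/16$. Moreover, $|\zeta^4(Y_{11}-H^3)|\le S^4R^{-62\omega}$ there, by (\ref{approx}) and the maximum principle. So both principal parts have modulus at most $R^{-61\omega}$ for $|\zeta|\ge1$.

Let $f$ and $g$ be the analytic functions obtained from $Y_{12}$ and $Y_{21}$ by removing these principal parts. Put $\delta=R^{-24\omega}$. We have $Y_{12}Y_{21}=Y_{11}Y_{22}-\det Y$. Thus (\ref{Ybound}) and (\ref{approx}) give, first for $|\zeta|=S$ and then inside,
\begin{equation}\label{fg}
|f|,\ |g|\le2R^{36\omega},\qquad|fg-H^6|\le\delta\qquad(|\zeta|\le S).
\end{equation}
The $(1,1)$ entry of the identity $Z_-^TYZ_+=\zeta^4\widetilde G$ reads
\[
\nu_+\nu_-(Y_{11}+Y_{22})-\nu_-^2Y_{12}-\nu_+^2Y_{21}=\zeta^4\widetilde G_{11}.
\]
Set $\hat f=\nu_-^2f$, $\hat g=\nu_+^2g$ and $\hat h=\nu_+\nu_-H^3$. Then $|\hat f+\hat g-2\hat h+\zeta^4\widetilde G_{11}|\le\delta$ on $|\zeta|=S$. Together with (\ref{fg}), this shows that
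\begin{equation}\label{jets}
\text{the coefficients of }1,\zeta,\zeta^2\text{ in }\ \hat f+\hat g-2\hat h\ \text{ and in }\ \hat f\hat g-\hat h^2\ \text{ have modulus at most }C\delta .
\end{equation}

\smallskip
\emph{Step 3: the zeros of $f$.}
The roots $-1/\xi$ of $H$ have moduli in $[1/4,b_0]$ and mutual distances at least $1/(16b_0)$. Let $D_\xi$ be the open disc of radius $1/S$ centered at $-1/\xi$. Outside these discs, $|H^6|\ge(CS)^{-6}>\delta$. By (\ref{fg}) and Rouch\'e's theorem, $fg$ has exactly six zeros in each $D_\xi$, and no other zeros in $|\zeta|\le S$. Let $n_\xi\in\{0,\ldots,6\}$ be the number of zeros of $f$ in $D_\xi$.

Write $f=\varphi v$, where $\varphi$ is the polynomial with these zeros and with $\varphi(0)=1$. Then $v$ is analytic and has no zeros on $|\zeta|\le S$. On the boundary circle, $1\le|\varphi|\le R^\omega$, and
\[
\tfrac14R^{-36\omega}\le|fg|/|g|=|f|\le2R^{36\omega}.
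\]
So the real part of $\log v$ is at most $38\omega\log R$ in absolute value on that circle. It follows that, for $j\ge1$, the $j$th Taylor coefficient of $\log v$ has modulus at most $76\omega(\log R)/S^j\le C/\sqrt S$. Therefore
\begin{equation}\label{fexp}
f(\zeta)=f(0)\,\big(1+\alpha\zeta+\alpha'\zeta^2+\cdots\big),\qquad\Big|\alpha-\sum_{\xi\in\Xi}n_\xi\,\xi\Big|\le\frac C{\sqrt S},\qquad|\alpha'|\le C .
\end{equation}
The same holds for $g$, with $6-n_\xi$ in place of $n_\xi$.

\smallskip
\emph{Step 4: the admissible vector.}
Let $\sigma=(\hat f-\hat g)/2$, so that $\sigma^2=(\hat f+\hat g)^2/4-\hat f\hat g$. By (\ref{jets}),
\[
|\sigma_0^2|\le C\delta,\qquad|\sigma_1^2+2\sigma_0\sigma_2|\le C\delta .
\]
The first inequality and (\ref{jets}) show that $f(0)$ and $g(0)$ are within $C\sqrt\delta$ of $\hat h(0)=1$. Now (\ref{fexp}) and its analogue for $g$ give $|\sigma_2|\le C$. The second inequality then gives $|\sigma_1|\le C\delta^{1/4}$.

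The function $\hat h$ is even, so (\ref{jets}) yields $|\hat f'(0)|\le C\delta^{1/4}$. But $\hat f'(0)=f(0)(\alpha-2c)$. Put $t_j=n_{ca_j}-n_{-ca_j}$, an integer in $[-6,6]$. Using (\ref{fexp}) once more, we get
\[
\Big|\sum_{j=1}^mt_ja_j-2\Big|\le\frac C{\sqrt S}<\frac1{b_0}.
\]
The left-hand side is an integer multiple of $1/b_0$, so it is zero. Thus $t$ is admissible.

Finally, let $c=\ii$ and let $G$ be Hermitian. Then $Y(\zeta)$ is Hermitian for real $\zeta\ne0$, and so $g(\zeta)=\overline{f(\bar\zeta)}$. Conjugation maps $D_\xi$ onto $D_{-\xi}$. Hence $6-n_\xi=n_{-\xi}$, and $t_j=2n_{ca_j}-6$ is even.
\end{proof}

We close this section by transferring Lemma \ref{no} to the $2d\times2d$ pencil $\T_Q$.

\begin{lemma}\label{noT}
Let $X(z)$ be a $2d\times2d$ matrix function, analytic on $|z|\le1$, with $\|X(z)\|\le R^{-269\omega}$ there. Assume that $\det(\T_Q+X)$ has at least $2d$ zeros in $|z|\le R^{-E}$. Then an admissible vector exists. If $c=\ii$ and $X$ is Hermitian, then an even admissible vector exists.
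\end{lemma}

\begin{proof}
Apply Lemma \ref{blockdiag} to $Q$. On $|z|\le1$, the matrices $V$, $V^{\mathcal B}$, $K$ and $K^{-1}=\pm\,\mathrm{adj}K$ have norm at most $C$. Hence
\[
V^{\mathcal B}(\T_Q+X)V=\begin{bmatrix}K+X_{11}&X_{12}\\X_{21}&Q+X_{22}\end{bmatrix},\qquad\|X_{ij}\|\le CR^{-269\omega},
\]
and $\|(K+X_{11})^{-1}\|\le C$. Let $G=X_{22}-X_{21}(K+X_{11})^{-1}X_{12}$. This function is analytic, has norm at most $R^{-268\omega}$, and is Hermitian when $Q$ and $X$ are. Moreover,
\[
\det(\T_Q+X)=\det(K+X_{11})\,\det(Q+G),
\]
and the first factor has no zeros in the disc. Now apply Lemma \ref{no}.
\end{proof}

\section{Hardness of the global backward error}\label{sec-main}
We now state the main results. Their proofs are given in Sections \ref{pf1} and \ref{pf2}.

\begin{theorem}\label{main1}
The input is an $n\times n$ matrix polynomial $P(\lambda)$ of degree $k$ with nonsingular leading coefficient, a list $\Lambda$ of $kn$ nonzero rational numbers, and a rational $\epsilon\in(0,1)$. Fix either the size $n=2$, or any degree $k\ge1$. In both cases it is NP-hard to distinguish:
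\begin{enumerate}
\item[(a)] $\eta^{\mathbb R}_P(\Lambda)\le\epsilon$ from $\eta_P(\Lambda)\ge\epsilon^{9/10}$, for real $P(\lambda)$;
\item[(b)] $\eta_P(\Lambda)\le\epsilon$ from $\eta_P(\Lambda)\ge\epsilon^{9/10}$, for Hermitian $P(\lambda)$;
\item[(c)] $\eta^H_P(\Lambda)\le\epsilon$ from $\eta^H_P(\Lambda)\ge\epsilon^{9/10}$, for Hermitian $P(\lambda)$ satisfying $\eta_P(\Lambda)\le\epsilon$.
\end{enumerate}
For fixed $k$, this remains true when all the norms $\|A_i\|$ lie between $1$ and a constant that depends only on $k$.
\end{theorem}

Part (a) covers both the real and the complex backward error, since $\eta_P\le\eta_P^{\mathbb R}$. The next theorem concerns matrices. Its first part shows that the difficulty does not come from multiple eigenvalues in the input.

\begin{theorem}\label{main2}
The input is a real $n\times n$ matrix $M$ and a rational $\epsilon\in(0,1)$.
\begin{enumerate}
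\item[(a)] Given also a list $\Lambda$ of $n$ distinct nonzero rational numbers, it is NP-hard to distinguish $\eta_M^{\mathbb R}(\Lambda)\le\epsilon$ from $\eta_M(\Lambda)\ge\epsilon^{9/10}$. This holds even if $M$ has simple eigenvalues and $\sigma_{\min}(\mu I-M)\le\epsilon\|M\|$ for each $\mu$ in $\Lambda$.
\item[(b)] Let $\Omega$ be the closed left half-plane, the closed unit disc, the real line, or $\{0\}$. It is NP-hard to distinguish the following two cases:
\begin{enumerate}
\item[(i)] some real $\Delta$ with $\|\Delta\|\le\epsilon\|M\|$ places all eigenvalues of $M+\Delta$ in $\Omega$;
\item[(ii)] no complex $\Delta$ with $\|\Delta\|<\epsilon^{9/10}\|M\|$ does so.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{factor}\rm
Let $L$ be the bit length of the input and fix $\theta\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, none of these backward errors or distances can be approximated in polynomial time within a factor $2^{L^{1-\theta}}$. Indeed, the proofs use $\epsilon=R^{-300\omega}$, so the gap $\epsilon^{-1/10}$ exceeds $S^2$. Also, $L\le\pi(\ell)\log_2S$ for a polynomial $\pi$, and we may enlarge $S$ so that $\log_2S\ge\pi(\ell)^{1/\theta}$.
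\end{remark}

\begin{remark}\rm
The proofs are unchanged if the weights $\|A_i\|$ are replaced by $1$, or the spectral norm by the Frobenius norm. The lower bounds in Theorem \ref{main1} hold for every list within distance $\epsilon^{1/2}$ of $\Lambda$, because $\epsilon^{1/2}<R^{-E}$. Thus the hardness persists for mixed forward--backward errors, in which the computed eigenvalues may also be moved.
\end{remark}

\begin{remark}\rm
Part (c) of Theorem \ref{main1} has an unconditional consequence. Fix one negative instance of \textsc{Partition}, take $n=2$, and let $S\to\infty$ in the construction below. We obtain Hermitian polynomials of fixed size and degree, with coefficient norms bounded above and below, such that
\[
0<\eta_P(\Lambda)\le\epsilon,\qquad\epsilon^{9/10}\le\eta^H_P(\Lambda)\le C/R .
\]
The last bound follows by comparing $P(\lambda)$ with $(\lambda-1)^dA_d$. So $\Lambda$ is the spectrum of nearby Hermitian polynomials, and yet $\eta_P^H(\Lambda)/\eta_P(\Lambda)\to\infty$. A small backward error and the correct spectral symmetry do not imply a comparably small structured backward error.
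\end{remark}

\subsection{Proof of Theorem \ref{main1}}\label{pf1}
Given an instance of \textsc{Partition}, build $Q$ as in (\ref{Q}), using
\[
(c,\tau)=(1,12)\ \text{ for (a)},\qquad(c,\tau)=(\ii,12)\ \text{ for (b)},\qquad(c,\tau)=(\ii,6)\ \text{ for (c)}.
\]
Put $\epsilon=R^{-300\omega}$, so that $\epsilon^{9/10}=R^{-270\omega}$, and write $z=\lambda-1$. For size $n=2$, take
\begin{equation}\label{inst1}
P(\lambda)=Q(\lambda-1),\qquad\Lambda=(1,\ldots,1).
\end{equation}
For fixed degree $k$, take $n=2d$ and
\begin{equation}\label{inst2}
P(\lambda)=(\lambda-3)^{k-1}\,\T_Q(\lambda-1),\qquad\Lambda=(\underbrace{1,\ldots,1}_{2d},\underbrace{3,\ldots,3}_{2d(k-1)}).
\end{equation}
These data are computed in polynomial time. They are real if $c=1$ and Hermitian if $c=\ii$. By Lemma \ref{blockdiag}, $\det\T_Q=\pm\det Q$ has degree $2d$, so the leading coefficient of $P(\lambda)$ is nonsingular in both cases.

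We claim that $1\le\|A_i\|\le C$ for all $i$. In (\ref{inst1}), $A_i$ is within $C/R$ of $\pm\binom di$ times a matrix of norm $2$. In (\ref{inst2}), the blocks $-(\lambda-3)^{k-1}I$ and $(\lambda-1)(\lambda-3)^{k-1}I$ place a nonzero integer entry in every $A_i$. The coefficients of $\T_Q$ have norm at most $4$, so in (\ref{inst2}) the upper bound depends only on $k$.

Suppose first that an admissible vector exists, and let $\Delta Q$ be given by Lemma \ref{yes}. In the two cases take, respectively,
\[
\Delta P(\lambda)=\Delta Q(\lambda-1),\qquad\Delta P(\lambda)=(\lambda-3)^{k-1}\big(\T_{Q+\Delta Q}-\T_Q\big)(\lambda-1).
\]
Then $P+\Delta P$ has spectrum $\Lambda$, and $\Delta P$ has relative size at most $CR^{-302\omega}\le\epsilon$. It is real if $c=1$, and it is Hermitian if $c=\ii$ and the vector is even.

Conversely, suppose that $P+\Delta P$ has spectrum $\Lambda$ and that $\Delta P$ has relative size at most $R^{-270\omega}$. Then $\|\Delta P(z+1)\|\le CR^{-270\omega}\le R^{-269\omega}$ on $|z|\le1$. In case (\ref{inst1}), apply Lemma \ref{no} to $G(z)=\Delta P(z+1)$. In case (\ref{inst2}), apply Lemma \ref{noT} to $X(z)=\Delta P(z+1)/(z-2)^{k-1}$. In both cases the relevant determinant has a zero of order $2d$ at $z=0$. Hence an admissible vector exists, and an even one exists if $c=\ii$ and $\Delta P$ is Hermitian.

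For $\tau=12$, these two implications and Lemma \ref{arith} prove (a) and (b). For $\tau=6$, an admissible vector always exists, so $\eta_P(\Lambda)\le\epsilon$ on every instance. An even one exists exactly on the positive instances, which proves (c).

\subsection{Proof of Theorem \ref{main2}}\label{pf2}
Take $c=1$, $\tau=12$, $n=2d$ and $\epsilon=R^{-300\omega}$. Write $\T_Q(z)=z\T_1-\T_0$ and define the rational matrix
\[
M_0=\T_1^{-1}\T_0 .
\]
Since $|\det\T_1|=4$, we have $\|\T_1^{-1}\|\le C$. Since $1\le\|\T_0\|\le4$ and $\|\T_1\|\le4$, we have $1/4\le\|M_0\|\le C$. The characteristic polynomial of $M_0$ is a constant multiple of $\det F(Rz)$, where $\det F=4(x^6+4x^2H^4)$. The term $x^2H^4$ vanishes at $0$ and has degree $2E+8m\le2d-3$. Therefore $M_0$ is singular, and
\begin{equation}\label{traces}
\mathrm{tr}\,M_0=\mathrm{tr}\,M_0^2=0 .
\end{equation}
We use two facts.
\begin{itemize}
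\item[(F1)] If the instance is positive, there is a real nilpotent matrix $M_1$ with $\|M_1-M_0\|\le CR^{-302\omega}$.
\item[(F2)] If $\|\Delta\|\le CR^{-270\omega}$ and $M_0+\Delta$ has spectral radius at most $R^{-E}$, then the instance is positive.
\end{itemize}
For (F1), write $\T_{Q+\Delta Q}(z)=z\T_1'-\T_0'$, with $\Delta Q$ from Lemma \ref{yes}, and take $M_1=(\T_1')^{-1}\T_0'$. For (F2), note that $\T_1(zI-M_0-\Delta)=\T_Q(z)-\T_1\Delta$, and apply Lemmas \ref{noT} and \ref{arith}.

We prove (b) first. For the unit disc take $M=R^EM_0$, and the claim is immediate from (F1) and (F2). For the other three sets take $M=M_0$. Each of them contains $0$, so positive instances satisfy (i) by (F1).

Now let $\|\Delta\|<\epsilon^{9/10}\|M_0\|$, and suppose that the eigenvalues $z_1,\ldots,z_n$ of $M_0+\Delta$ lie in $\Omega$. By (\ref{traces}),
\[
\Big|\sum_jz_j\Big|\le CR^{-270\omega},\qquad\Big|\sum_jz_j^2\Big|\le CR^{-270\omega}.
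\]
If the $z_j$ are real, the second inequality gives $|z_j|\le CR^{-135\omega}$. If they lie in the closed left half-plane, the first inequality gives $|\mathrm{Re}\,z_j|\le CR^{-270\omega}$. Then
\[
\sum_j(\mathrm{Im}\,z_j)^2=\sum_j(\mathrm{Re}\,z_j)^2-\mathrm{Re}\sum_jz_j^2\le CR^{-270\omega}.
\]
In all cases $|z_j|\le CR^{-135\omega}\le R^{-E}$, and the instance is positive by (F2). This proves (b).

For (a), let $\mu_j=jR^{-302\omega}$ for $j=1,\ldots,n$, and let $D=\diag(\mu_1,\ldots,\mu_n)$. The discriminant of the characteristic polynomial of $M_0+\theta D$ is a nonzero polynomial in $\theta$ of degree $n(n-1)$. So we can find, in polynomial time, an integer $\theta\in[1,n^2]$ such that $M=M_0+\theta D$ has simple eigenvalues. We have $\|M-M_0\|\le CR^{-302\omega}$. Since $M_0$ is singular,
\[
\sigma_{\min}(\mu_jI-M)\le CR^{-302\omega}\le\epsilon\|M\|\qquad\text{for all }j .
\]
If the instance is positive, choose a real orthogonal $U$ such that $U^TM_1U$ is strictly upper triangular. Then $M_1+UDU^T$ is real, has spectrum $\Lambda=(\mu_1,\ldots,\mu_n)$, and is within $CR^{-302\omega}\le\epsilon\|M\|$ of $M$. Conversely, if $\eta_M(\Lambda)<\epsilon^{9/10}$, then some matrix within $CR^{-270\omega}$ of $M_0$ has spectrum $\Lambda$. As $|\mu_j|\le R^{-E}$, the instance is positive by (F2).

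\section{Conclusions}\label{sec-con}
The local backward error (\ref{local}) requires one singular value computation, whereas the global backward error is NP-hard to approximate within a fixed power. This does not conflict with the a priori bounds of \cite{DLPV,DPV,VD}, and a solver that returns its Schur vectors can still certify its own output. What cannot be done efficiently in general, unless $\mathrm{P}=\mathrm{NP}$, is to recover such a certificate from the eigenvalues alone. Nor can an unstructured certificate be used to decide whether a Hermitian one exists.

Our results are worst-case statements, and the hard instances use tolerances $\epsilon$ with polynomially many bits. We have not optimized the exponent $9/10$. We do not know whether it can be replaced by every positive number, or whether some fixed power of the global backward error can be certified in polynomial time. The backward error with respect to real symmetric perturbations is not covered by our construction.

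\end{document}
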